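\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\ii}{\mathfrak i}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\bbe}{\boldsymbol\beta}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}

\begin{document}

\title{Detecting fibred knots below the top term of knot Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ni proved that a null-homologous knot with irreducible complement in a closed 3--manifold is fibred if the top term of its knot Floer homology has rank one. We show that the next-to-top term has the same property, and that no deeper term does. For a link with $\ell$ components, each of the highest $\ell+1$ terms gives a criterion for fibredness. These results follow from a sharp rank inequality, which holds with $\mathbb Z/2$ coefficients in every closed oriented 3--manifold.
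\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a null-homologous knot in a closed 3--manifold $Y$, with a Seifert surface $F$ of genus $g$. The knot Floer homology groups $\HFK(Y,K,[F],i)$ of Ozsv\'ath--Szab\'o \cite{OSknot} and Rasmussen \cite{Ra} vanish for $|i|>g$. Following Ghiggini's work in genus one \cite{Gh}, Ni \cite{Ni} proved that if $Y-K$ is irreducible and the group with $i=g$ is $\mathbb Z$, then $K$ is fibred. We show that the group with $i=g-1$ can be used instead.

Throughout, $Y$ is closed, oriented and connected, Seifert surfaces are connected, and coefficients are in $\F=\mathbb Z/2$. A Seifert surface is \emph{taut} if cutting the exterior along it gives a taut sutured manifold. When the exterior is irreducible, this is equivalent to the nonvanishing of the top group, so it is implied by Ni's hypothesis. Minimal genus Seifert surfaces of knots in $S^3$ are taut.

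\begin{thm}\label{Knot}
Let $K\subset Y$ be a null-homologous knot with irreducible complement, and let $F$ be a taut Seifert surface of genus $g>0$. If either $\HFK(Y,K,[F],g)$ or $\HFK(Y,K,[F],g-1)$ is one-dimensional, then $K$ is fibred with fibre $F$.
\end{thm}

By the universal coefficient theorem, it suffices that one of the two integral groups be $\mathbb Z$. For links there are more criteria. If $F$ is a Seifert surface of an oriented $\ell$--component link $L$, put
$$\ii(F)=\frac{\ell-\chi(F)}2,\qquad d_j=\dim\HFK(Y,L,[F],\ii(F)-j).$$
Thus $d_0$ is the dimension of the top term.

\begin{thm}\label{Link}
Let $L\subset Y$ be a null-homologous oriented $\ell$--component link with irreducible complement, and let $F$ be a taut Seifert surface which is not a disk. If $d_j<2\binom{\ell}{j}$ for some $j\in\{0,1,\dots,\ell\}$, then $L$ is fibred with fibre $F$.
\end{thm}

The case $j=0$ is Ni's theorem, which we use. The other cases are reduced to it by the following inequality. It requires neither irreducibility nor tautness.

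\begin{thm}\label{Ineq}
Let $L\subset Y$ be a null-homologous oriented $\ell$--component link, and let $F$ be a Seifert surface which is not a disk. Then
$$d_j\ \ge\ \binom{\ell}{j}\,d_0\qquad\text{for }0\le j\le\ell.$$
\end{thm}

\begin{cor}\label{Total}
Let $L$ and $F$ be as in the first sentence of Theorem~\ref{Link}. If $\dim\HFK(Y,L)<2^{\ell+1}$, or if $\ell=1$ and $\dim\HFK(Y,L)<6$, then $L$ is fibred.
\end{cor}

Theorems~\ref{Knot} and~\ref{Ineq} are optimal, already in $S^3$.

\begin{prop}\label{Sharp}
{\rm(1)} There are non-fibred knots in $S^3$ of arbitrarily large genus $g$ with $d_0=d_1=2$ and $d_j=1$ for all $2\le j\le g$.

{\rm(2)} For every $\ell$ there is a fibred $\ell$--component link in $S^3$ with $d_j=\binom\ell j$ for $0\le j\le\ell$ and $d_{\ell+1}=0$.

{\rm(3)} There is a non-fibred two-component link in $S^3$ with $(d_0,d_1,d_2)=(2,4,2)$.
\end{prop}

Earlier refinements of Ni's theorem concern the top term. Juh\'asz \cite{J2,J3} bounded the depth of taut foliations in terms of its rank, and the rank two case in $S^3$ was studied by Baldwin--Sivek \cite{BS} and Li--Ye \cite{LY}. As for the next term, Baldwin and Vela-Vick \cite{BVV} proved that $d_1>0$ for nontrivial fibred knots in any $Y$, and recorded Sivek's question whether $d_1\ge d_0$ for all nontrivial knots in $S^3$. Partial answers were given by Ni \cite{NiNext}, Binns--Wan \cite{BW} and Zhu \cite{Zhu}. The question was recently settled by Wang \cite{W}, over every field and in each Maslov grading. So for knots in $S^3$, Theorem~\ref{Knot} already follows from \cite{Ni} and \cite{W}. For links, Binns and Dey \cite{BD} proved that $d_1\ge\ell$ when $L$ is a nontrivial fibred link in a rational homology sphere.

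What is new here is the case of knots in arbitrary 3--manifolds, which is the setting of Ni's theorem, and the case of general links, which is new even in $S^3$. Wang shows that the ranks of two differentials between the top two terms add up to at least $d_0$. This statement is false for general $Y$: both differentials vanish for the binding of an open book with trivial monodromy. We argue differently. We deform the Floer complex by a local system on $F$ whose monodromy around each boundary circle does not have $1$ as an eigenvalue. The deformation cannot increase the rank, and the boundary monodromy forces the deformed groups to be large. When $\ell>1$ a local system of rank one suffices. When $\ell=1$ the boundary of $F$ is a product of commutators, so we need a nonabelian local system, and we introduce it through bordered Floer homology.

\begin{rem}
We do not prove Theorem~\ref{Ineq} in characteristic other than $2$, nor do we refine it by the Maslov grading. Proposition~\ref{Sharp} shows that the threshold in Theorem~\ref{Link} is optimal for $\ell\le2$. We leave its optimality open for $\ell\ge3$.
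\end{rem}

Section~2 collects the results that we quote. Section~3 treats links with more than one component. In Section~4 we prove an algebraic form of the inequality for knots, and in Section~5 we show that its hypothesis is satisfied by Seifert surface complements. The theorems above are deduced in Section~6.

\section{Preliminaries}

\subsection{Sutured manifolds and knot Floer homology}

We compute $\HFK(Y,L)$ from a Heegaard diagram with two basepoints $z_i,w_i$ on each component of $L$, counting disks which miss all basepoints and summing over all Spin$^c$ structures \cite{OSlink}. This is the sutured Floer homology of the exterior with meridional sutures \cite{J1}. The Alexander grading is taken with respect to $[F]$, and the groups in gradings $i$ and $-i$ have the same dimension \cite{OSknot}.

Let $(M,\gamma)$ be the sutured manifold obtained by cutting the exterior of $L$ along $F$. It is irreducible if the exterior is.

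\begin{thm}[Ni, Juh\'asz]\label{Top}
We have $d_0=\dim SFH(M,\gamma)$. If $M$ is irreducible, then $d_0>0$ if and only if $(M,\gamma)$ is taut, and $d_0=1$ only if $(M,\gamma)$ is a product.
\end{thm}

See \cite[Proposition~9.18]{J1} and \cite[Theorems~1.3, 1.4 and~9.7]{J2}, together with \cite{Ni,J3}. These results show that the integral group of a taut sutured manifold has rank at least one, and at least two unless the manifold is a product. Hence they apply over $\F$.

\subsection{Bordered invariants}\label{Bordered}

Suppose $L=K$ is a knot and $F$ has genus $g>0$. Put $n=4g$. Let $\mathcal Z$ be the pointed matched circle with points $1,\dots,n$, in which $i$ is matched with $i\pm2g$. Write $[i]$ for the pair containing $i$. Let $A$ be the one-strand summand $\mathcal A(\mathcal Z,1-g)$ of the algebra of Lipshitz--Ozsv\'ath--Thurston \cite{LOT1}. It has zero differential, and a basis consisting of $2g$ orthogonal idempotents $\iota_{[i]}$ and chords $\rho_{ij}$ for $1\le i<j\le n$, with
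$$\rho_{ij}=\iota_{[i]}\rho_{ij}\iota_{[j]},\qquad \rho_{ij}\rho_{kl}=\delta_{jk}\rho_{il}.$$
We abbreviate $\rho_{i,i+1}$ to $\rho_i$. All modules are treated as ungraded.

Parametrize $R_\pm(\gamma)$ by $\mathcal Z$, compatibly with the gluing map, and divide the annulus $\gamma$ by two vertical arcs which close up to meridians of $K$. This turns $M$ into a bordered sutured cobordism $\mathcal M$ in the sense of Zarev \cite{Z}. Filling $\gamma$ with a 2--handle gives a strongly bordered manifold in the sense of \cite{LOT2}. Its bimodule $\widehat{CFDA}$ is Zarev's $\widehat{BSDA}(\mathcal M)$, since the two are defined by counting the same curves. Let $B_M$ be a differential $A$--bimodule quasi-isomorphic to the one-strand summand of this bimodule; see \cite[Section~2.4]{LOT2}. We write $HH$ for Hochschild homology over $A$.

\begin{thm}[{\cite[Theorem~14]{LOT2}}]\label{Hoch}
$HH(B_M)\cong\HFK(Y,K,[F],1-g)$. In particular $\dim HH(B_M)=d_1$.
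\end{thm}

We also use the pairing theorem \cite[Theorem~1]{Z}. If $N$ is a bordered sutured manifold with bordered boundary parametrized by $\mathcal Z$, then
\begin{equation}\label{Pair}
\widehat{BSA}(N\cup\mathcal M)\simeq\widehat{BSA}(N)\otimes^{L}_{\mathcal A(\mathcal Z)}\widehat{BSDA}(\mathcal M).
\end{equation}

\subsection{Finger moves}

The next observation is the one used in \cite{J1} to make sutured diagrams admissible.

\begin{lem}\label{Finger}
Let $D$ be a nonnegative domain, either periodic or connecting two generators. Let $a$ be a segment of an $\alpha$--curve whose interior contains no coordinate of these generators. Suppose each side of $a$ touches a region in which $D$ has multiplicity zero. Then the multiplicity of $D$ does not jump across $a$.
\end{lem}
\begin{proof}
The left multiplicity minus the right multiplicity is a constant $c$ along $a$. At a point where the right multiplicity vanishes we get $c\ge0$, and at a point where the left multiplicity vanishes we get $c\le0$.
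\end{proof}

If both sides of $a$ can be joined to basepoints or sutures by paths missing the $\alpha$--curves, then two finger moves of $a$ along these paths arrange the last hypothesis for all domains counted in the differential.

\section{Links with several components}

\begin{prop}\label{Several}
Theorem~\ref{Ineq} holds when $\ell\ge2$.
\end{prop}

We use a diagram of a familiar kind; compare \cite{Ni,BVV,BW}.

\begin{construction}
Let $(\Sigma_0,\bal^0,\bbe^0)$ be an admissible sutured diagram for $(M,\gamma)$. Identify $\partial\Sigma_0$ with $L$, so that $\Sigma=\Sigma_0\cup F$ is a closed surface in $Y$. It splits $Y$ into handlebodies $U_\alpha$ and $U_\beta$. Each is a thickened copy of $F$ with 1--handles attached, whose belt circles are $\bal^0$ and $\bbe^0$ respectively.

Choose points $z_i,w_i$ on the $i$--th component of $\partial F$, dividing it into arcs $I_i$ and $J_i$. Put $m=\ell-\chi(F)=2\ii(F)$. Choose disjoint arcs $a_1,\dots,a_m\subset F$, with ends in $\bigcup I_i$, which cut $F$ into $\ell$ disks, each containing one $J_i$. (Take the edges of a spine of $F$ whose vertices are the $I_i$.) Choose $b_1,\dots,b_m$ in the same way, with the roles of $I_i$ and $J_i$ exchanged. The product disks over $a_k$ in $U_\alpha$ and over $b_k$ in $U_\beta$ are bounded by curves $\alpha_k,\beta_k\subset\Sigma$, with $\alpha_k\cap F=a_k$ and $\beta_k\cap F=b_k$. Put
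$$\bal=\bal^0\cup\{\alpha_1,\dots,\alpha_m\},\qquad\bbe=\bbe^0\cup\{\beta_1,\dots,\beta_m\}.$$
The disks bounded by $\bal$ cut $U_\alpha$ into $\ell$ balls, and likewise for $\bbe$. Since $J_i$ misses $\bal$ and $I_i$ misses $\bbe$, the diagram $(\Sigma,\bal,\bbe,\mathbf w,\mathbf z)$ represents $(Y,L)$, once the basepoints are named according to the orientation. Let $A_i$ and $B_i$ be the components of $\Sigma-\bal$ and $\Sigma-\bbe$ which contain $z_i$ and $w_i$.

Finally, each disk of $F-\bigcup a_k$ contains a basepoint. So we can perform finger moves inside $F$, after which both sides of every $a_k$ touch regions containing basepoints.\qed
\end{construction}

Let $f(\mathbf x)$ be the number of coordinates of a generator $\mathbf x$ which lie in $F$. Up to an overall sign, the Alexander grading of $\mathbf x$ is $f(\mathbf x)-\ii(F)$. This is the Chern class computation in the proof of \cite[Lemma~5.4]{J2}, with $F$ as the quasi-polygon. By symmetry, the generators with $f=j$ span a complex whose homology has dimension $d_j$.

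\begin{lem}\label{Support}
The diagram is admissible. A nonnegative domain which misses the basepoints and connects two generators with $f=0$ vanishes on $F$.
\end{lem}
\begin{proof}
Let $D$ be such a domain, or a nonnegative periodic domain missing the basepoints. By Lemma~\ref{Finger}, $D$ does not jump across any $a_k$. So it is constant on each disk of $F-\bigcup b_k$. Each of these disks contains a basepoint, hence $D$ vanishes on $F$. If $D$ is periodic, its boundary therefore contains no $\alpha_k$ or $\beta_k$. Thus $D$ is a periodic domain of $(\Sigma_0,\bal^0,\bbe^0)$, and $D=0$.
\end{proof}

The proof below combines twisted coefficients with the maps that count disks through one basepoint. Both tools, and Clifford relations among such maps, appear in work of Baldwin--Levine \cite{BL} and Baldwin--Levine--Sarkar \cite{BLS}.

\begin{proof}[Proof of Proposition~\ref{Several}]
Since $F$ is connected and $\ell\ge2$, for each $i$ some $a_k$ has $A_i$ on exactly one side. Hence $A_i-B_i$ is not identically zero on $F$. We can therefore choose an integral linear combination $\omega(D)$ of the multiplicities of $D$ at points of $F$ such that
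$$\omega(A_i)\ne\omega(B_i)\qquad\text{for all }i.$$

Work over the field $\F(t)$, and count a disk $\phi$ of index one with weight $t^{\omega(\phi)}$. Let $\partial_0$ count the disks missing all basepoints. Let $\partial_{z_i}$, $\partial_{w_k}$ and $\partial_{z_iw_k}$ count those with multiplicity one at the indicated basepoints and zero at the others. The sums are finite by admissibility.

Consider the ends of the moduli spaces of index two with these multiplicities. Apart from broken disks, there are boundary degenerations with domains $A_i$ and $B_i$. As $\ell>1$, each of these has count $1$ modulo $2$ \cite[Theorem~5.5]{OSlink}. So $\partial_0^2=0$, the maps $\partial_{z_i}$ and $\partial_{w_k}$ commute with $\partial_0$, and
\begin{equation}\label{Cliff}
[\partial_{z_i},\partial_{w_k}]+[\partial_0,\partial_{z_iw_k}]=\delta_{ik}\,c_i\cdot\mathrm{id},\qquad c_i=t^{\omega(A_i)}+t^{\omega(B_i)}\ne0.
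\end{equation}

Let $H_j$ be the homology of $\partial_0$ on the generators with $f=j$. Setting $t=1$ recovers the usual differential and cannot increase its rank, so $\dim H_j\le d_j$. By Lemma~\ref{Support}, all weights equal $1$ when $j=0$, so $\dim H_0=d_0$.

One of the families $\partial_{z_i}$, $\partial_{w_i}$ raises $f$ by one, and the other lowers it by one. Denote the induced maps on homology by $\Phi_i$ and $\Psi_i$ respectively. Then $\Psi_i$ kills $H_0$, and \eqref{Cliff} gives $\Psi_i\Phi_k+\Phi_k\Psi_i=\delta_{ik}c_i$. For $S\subset\{1,\dots,\ell\}$, let $\Phi_S$ and $\Psi_S$ be the products of the corresponding maps in increasing order. If $|S|=|S'|=j$, moving the $\Psi$'s to the right shows that
$$\Psi_{S'}\Phi_S=\delta_{SS'}\prod_{i\in S}c_i\qquad\text{on }H_0.$$
Hence $\sum\Phi_S\colon\bigoplus_{|S|=j}H_0\to H_j$ is injective, and $d_j\ge\dim H_j\ge\binom\ell j d_0$.
\end{proof}

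When $\ell=1$ we have $A_1=B_1=\Sigma$, and no such $\omega$ exists.

\section{An algebraic version of the inequality}

Let $A$ be the algebra of Subsection~\ref{Bordered}. Define a right $A$--module $W$ with basis $e_1,\dots,e_n$ by
$$e_i\iota_{[i]}=e_i,\qquad e_i\rho_{kl}=\delta_{ik}e_l.$$
Its dual $W^*$ is a left module, with $\rho_{kl}e_i^*=\delta_{il}e_k^*$. One may think of $W$ as an arc in $F$ which runs once around the boundary.

\begin{thm}\label{Alg}
Let $B$ be a differential $A$--bimodule. If $W\otimes^L_AB$ is quasi-isomorphic to $W^{\oplus r}$ as a right $A$--module, then $\dim HH(B)\ge r$.
\end{thm}

\subsection{Two resolutions}

For $1\le k\le n$, let $s_k\in\{1,\dots,n\}$ be congruent to $k(2g+1)$ modulo $n$. Since $2g+1$ is prime to $n$, we have $s_n=n$, and $s_1,\dots,s_{n-1}$ is a permutation of $1,\dots,n-1$. Put $p_0=1$ and $p_k=s_k+1$ for $1\le k\le n-1$. Then
$$[p_k]=\{p_k,s_{k+1}\}\qquad(0\le k\le n-1).$$
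Put $P_k=\iota_{[p_k]}A$ and $Q_k=A\iota_{[p_k]}$, and form the complexes
$$P=(P_{n-1}\to\dots\to P_0),\qquad Q=(Q_0\to\dots\to Q_{n-1}).$$
The map $P_k\to P_{k-1}$ is left multiplication by $\rho_{s_k}$, and $Q_{k-1}\to Q_k$ is right multiplication by $\rho_{s_k}$. Define $\epsilon\colon P\to W$ by sending the idempotent of $P_0$ to $e_1$, and $\eta\colon Q\to W^*$ by sending the idempotent of $Q_{n-1}$ to $e_n^*$. They vanish on the other summands.

Both are quasi-isomorphisms. Indeed, $P_k$ has a basis consisting of the idempotent, the chords starting at $p_k$, and the chords starting at $s_{k+1}$. The last family spans the image of $P_{k+1}$, and is empty for $k=n-1$. The map out of $P_k$ kills this family and is injective on the span of the other basis elements. Also $\epsilon$ is onto. The same argument applies to $Q_k$, where the image of $Q_{k-1}$ is spanned by the chords ending at $p_k$.

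Let $u\colon P\to P$ be left multiplication by $\rho_{1n}$ from $P_{n-1}$ to $P_0$. Let $v\colon Q\to Q$ be right multiplication by $\rho_{1n}$ from $Q_0$ to $Q_{n-1}$. Extended by zero, these are chain maps.

\begin{lem}\label{RankOne}
The homology of $W\otimes_AQ$ is two-dimensional, and $v$ acts on it with rank one.
\end{lem}
\begin{proof}
The space $W\otimes_AQ_k$ has basis $e_{p_k},e_{s_{k+1}}$. The differential kills $e_{p_k}$, and for $k\le n-2$ it sends $e_{s_{k+1}}$ to $e_{p_{k+1}}\in W\otimes_AQ_{k+1}$. So the homology is spanned by $e_1\in W\otimes_AQ_0$ and $e_n\in W\otimes_AQ_{n-1}$. The map $v$ sends the first to the second and kills the second.
\end{proof}

The next lemma is an instance of the Riemann--Roch formula for differential graded algebras; compare \cite{Sh}. We verify it directly.

\begin{lem}\label{Factor}
For any differential $A$--bimodule $B$, the endomorphism $u+v$ of $H(P\otimes_AB\otimes_AQ)$ factors through $HH(B)$.
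\end{lem}
\begin{proof}
The complex $Q\otimes_\F P$ is a bounded complex of projective bimodules. Let $q_{k,l}$ be the generator of $Q_k\otimes P_l$. Omitting terms whose indices are out of range, we have
$$dq_{k,l}=\rho_{s_{k+1}}q_{k+1,l}+q_{k,l-1}\rho_{s_l}.$$
Define bimodule maps
$$Q\otimes P\xrightarrow{\ \kappa\ }A\xrightarrow{\ \mu\ }W^*\otimes W,\qquad \kappa(q_{k,l})=\delta_{kl}\iota_{[p_k]},\quad\mu(a)=\sum_ie_i^*\otimes e_ia.$$
Then $\kappa d=0$, and
$$\mu\kappa(q_{k,k})=e^*_{p_k}\otimes e_{p_k}+e^*_{s_{k+1}}\otimes e_{s_{k+1}}.$$
Let $h\colon Q\otimes P\to W^*\otimes W$ be the bimodule map with $h(q_{k+1,k})=e^*_{p_{k+1}}\otimes e_{s_{k+1}}$ for $0\le k\le n-2$, and zero on the other generators. Then $hd$ vanishes on $q_{k,l}$ for $k\ne l$. On $q_{k,k}$ it reproduces the first term above when $k\ge1$, and the second when $k\le n-2$. So $\mu\kappa+hd$ sends
$$q_{0,0}\mapsto e_1^*\otimes e_1,\qquad q_{n-1,n-1}\mapsto e_n^*\otimes e_n,$$
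and kills the other generators. That is,
\begin{equation}\label{Homotopy}
\mu\kappa+hd=(\eta\otimes\epsilon)\circ(v\otimes1+1\otimes u).
\end{equation}

Let $R\to A$ be the bar resolution. Lift $\kappa$ to a chain map $Q\otimes P\to R$. Since $\eta\otimes\epsilon$ is a projective resolution, $\mu$ lifts to a chain map $R\to Q\otimes P$. By \eqref{Homotopy}, the composite of the two lifts is homotopic to $v\otimes1+1\otimes u$. Now tensor with $B$ over $A\otimes A^{\mathrm{op}}$.
\end{proof}

\subsection{A nonabelian local system}

\begin{proof}[Proof of Theorem~\ref{Alg}]
Put $H=H(P\otimes_AB\otimes_AQ)$. By hypothesis $P\otimes_AB$ is quasi-isomorphic to $W^{\oplus r}$. Tensoring with $Q$ preserves quasi-isomorphisms and is compatible with $v$. So by Lemma~\ref{RankOne}, $\dim H=2r$ and $v$ has rank $r$ on $H$. We need no information about the action of $u$.

Define $X_1,\dots,X_{n-1}\in SL_2(\F[t])$ by
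$$X_1=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad X_{2g+1}=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad X_i=1\ \text{ otherwise}.$$
For $N\ge1$, let $E_N=(\F[t]/t^N)^2$ and $B_N=B\otimes_\F E_N$. Let the differential, the idempotents and the right action operate on $B$ alone, and define the left action of chords by
$$\rho_{ij}(b\otimes\xi)=\rho_{ij}b\otimes X_iX_{i+1}\cdots X_{j-1}\xi.$$
This makes $B_N$ a differential bimodule. Since $X_i\equiv1$ modulo $t$, the powers of $t$ filter $B_N$ with $N$ successive quotients, each isomorphic to $B\oplus B$. Hence
\begin{equation}\label{Upper}
\dim HH(B_N)\le2N\dim HH(B).
\end{equation}

We next compute $u+v$ for $B_N$. Put $G_0=1$ and $G_k=X_{s_1}\cdots X_{s_k}$. Applying $G_k$ to the factor $E_N$ in the summand indexed by $P_k$ gives an isomorphism of complexes
$$P\otimes_AB_N\otimes_AQ\ \cong\ (P\otimes_AB\otimes_AQ)\otimes_\F E_N,$$
because $G_{k-1}X_{s_k}=G_k$. It carries $v$ to $v\otimes1$. As $s_1=2g+1$, it carries $u$ to $u\otimes\nu$, where
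$$\nu=X_1X_2\cdots X_{n-1}\,G_{n-1}^{-1}=X_1X_{2g+1}(X_{2g+1}X_1)^{-1}.$$
So on homology, $u+v$ is the reduction modulo $t^N$ of the endomorphism
$$T=v\otimes1+u\otimes\nu\qquad\text{of }H\otimes\F[t]^2.$$

The matrix $\nu$ has determinant $1$ and trace $t^4$. Its eigenvalues $\lambda,\lambda^{-1}$ are therefore distinct and transcendental over $\F$. The matrices of $u$ and $v$ on $H$ have entries in $\F$, and some $r\times r$ minor of $v$ is nonzero. The corresponding minor of $v+\lambda^{\pm1}u$ is a nonzero polynomial in $\lambda^{\pm1}$, so it does not vanish. Thus $T$ has rank at least $2r$ over $\F(t)$. By the Smith normal form, its reduction modulo $t^N$ has rank at least $2rN-c$ over $\F$, with $c$ independent of $N$. Lemma~\ref{Factor} and \eqref{Upper} give
$$2rN-c\le\dim HH(B_N)\le2N\dim HH(B).$$
Divide by $2N$ and let $N\to\infty$.
\end{proof}

\section{A neighborhood of the suture}

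We return to a knot $K$ with a Seifert surface $F$ of genus $g>0$.

\begin{prop}\label{Collar}
$W\otimes_A^LB_M$ is quasi-isomorphic to $W^{\oplus d_0}$ as a right $A$--module.
\end{prop}

The idea is to realize $W$ by a modification of $F\times I$ near its suture, and to make the same modification to $M$.

\begin{construction}\label{Plus}
Let $N$ be a connected balanced sutured manifold with one suture, such that $R_\pm$ have genus $g$ and $R_-$ is parametrized by $\mathcal Z$. Let $N^\flat$ be the bordered sutured manifold obtained by declaring $R_-$ to be bordered. The rest of its boundary contains a single suture, which is an arc.

To draw $N^\flat$, take an admissible sutured diagram $(\Sigma_0,\bal^0,\bbe^0)$ for $N$ and an interval $Z\subset\partial\Sigma_0$. Add $2g$ disjoint $\alpha$--arcs in $\Sigma_0-\bal^0$, with ends on $Z$, which give the parametrization of $R_-$. The complement of all the $\alpha$--curves is connected.

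Choose a collar $C$ of $\partial\Sigma_0$ which misses $\bal^0\cup\bbe^0$ and meets the $\alpha$--arcs in $n$ radial segments. Its core $\beta_*$ meets these segments in points $e_1,\dots,e_n$, numbered along $Z$. It divides $C$ into an outer annulus $C_{\rm out}$, which contains $\partial\Sigma_0$, and an inner annulus $C_{\rm in}$. Remove a small disk from the sector of $C_{\rm in}$ between the $n$--th and first segments, and regard the new boundary circle as a suture. Add $\beta_*$ to the $\beta$--curves. The result is a bordered sutured diagram, and we call the manifold it represents $N^+$.

In terms of manifolds, we drill a boundary-parallel tunnel in $N^\flat$ which straddles the suture, and put a new suture around it. We then attach a 2--handle along the curve in the new $R_+$ which is parallel to the boundary of the old $R_+$. This operation does not touch the bordered face, and depends only on $N^\flat$.\qed
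\end{construction}

\begin{lem}\label{Split}
$\widehat{BSA}(N^+)\simeq SFC(N)\otimes_\F W$, where $SFC(N)$ is the sutured Floer complex.
\end{lem}
\begin{proof}
Call the part of an $\alpha$--arc outside $C_{\rm out}$ its \emph{inner part}. Perform finger moves in $\Sigma_0-C_{\rm out}$ so that both sides of each inner part touch the region next to the new suture. This is possible because the complement of the $\alpha$--curves in $\Sigma_0-C_{\rm out}$ is connected.

The circle $\beta_*$ meets only $\alpha$--arcs. Every circle of $\bal^0$ must be occupied, and $|\bal^0|=|\bbe^0|$. So the generators are exactly the pairs $(\mathbf x,e_i)$, where $\mathbf x$ is a generator of $SFC(N)$. In particular, the module lies over the one-strand algebra $A$, and no generator has a coordinate in the interior of an inner part.

Let $D$ be a nonnegative domain from $(\mathbf x,e_i)$ to $(\mathbf y,e_j)$ which vanishes next to the sutures. By Lemma~\ref{Finger}, $D$ does not jump across any inner part. No other curve enters the interior of $C_{\rm in}$, so $D$ is constant there, and hence zero there. Therefore
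$$D=D_0+D_1,$$
where $D_0$ is a domain from $\mathbf x$ to $\mathbf y$ in $(\Sigma_0,\bal^0,\bbe^0)$, and $D_1$ is supported in $C_{\rm out}$. The part of $\partial D_1$ on $\beta_*$ is a 1--chain joining $e_i$ and $e_j$. Also $D_1$ vanishes on the outer sector between the $n$--th and first segments, which touches the old suture. It follows that $i\le j$, and that $D_1$ is the rectangle between the $i$--th and $j$--th segments, with multiplicity one. Applied to periodic domains, the same argument shows that the diagram is admissible.

A holomorphic curve with domain $D$ is the disjoint union of a curve over $D_0$ and a curve over $D_1$. The two can be translated independently. So if the curve is rigid modulo translation, then $D_0=0$ or $D_1=0$. The curves with $D_1=0$ give the differential of $SFC(N)$. If $D_0=0$ and $i<j$, the rectangle $D_1$ has a unique representative modulo translation with the single chord $\rho_{ij}$. It gives
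$$m_2\big((\mathbf x,e_i),\rho_{ij}\big)=(\mathbf x,e_j).$$
Representatives with $k>1$ chords are slit along $k-1$ radial segments. They come in families of dimension $k-1$, and are not counted. This describes the module $SFC(N)\otimes W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Collar}]
Let $N_0$ be the product sutured manifold $F\times I$. Lemma~\ref{Split} gives $\widehat{BSA}(N_0^+)\simeq W$.

Name the faces of $M$ so that the type $A$ face of $\mathcal M$ is $R_-(\gamma)$. (Exchanging $R_+$ and $R_-$ does not change $\dim SFH$.) Gluing $N_0^\flat$ to the other face only adds a collar to $M$, so $N_0^\flat\cup\mathcal M\cong M^\flat$. The operation of Construction~\ref{Plus} takes place away from the face that is glued. Hence $N_0^+\cup\mathcal M\cong M^+$. By \eqref{Pair} and Lemma~\ref{Split},
$$W\otimes^L_AB_M\simeq\widehat{BSA}(M^+)\simeq SFC(M,\gamma)\otimes_\F W.$$
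Over a field, $SFC(M,\gamma)$ is homotopy equivalent to its homology. This has dimension $d_0$ by Theorem~\ref{Top}.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{Ineq}]
For $\ell\ge2$ this is Proposition~\ref{Several}. For $\ell=1$ the genus of $F$ is positive, and we must show that $d_1\ge d_0$. By Proposition~\ref{Collar}, the bimodule $B_M$ satisfies the hypothesis of Theorem~\ref{Alg} with $r=d_0$. Together with Theorem~\ref{Hoch}, this gives $d_1=\dim HH(B_M)\ge d_0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Knot} and~\ref{Link}]
Theorem~\ref{Knot} follows from the case $\ell=1$ of Theorem~\ref{Link}. In the latter, $d_0\ge1$ because $F$ is taut. By Theorem~\ref{Ineq},
$$\binom\ell jd_0\le d_j<2\binom\ell j,$$
so $d_0=1$. By Theorem~\ref{Top}, $(M,\gamma)$ is a product. Thus the exterior of $L$ fibres over the circle with fibre $F$.
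\end{proof}

\begin{proof}[Proof of Corollary~\ref{Total}]
If $L$ is not fibred then $d_0\ge2$, and summing Theorem~\ref{Ineq} over $j$ gives $\dim\HFK(Y,L)\ge2^{\ell+1}$. For a knot, the gradings $g$, $g-1$ and $-g$ are distinct, and each contributes at least $2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Sharp}]
(1) Let $J\subset S^3$ be a knot of genus $e$, and let $\mathcal F_i$ denote its Alexander filtration of $\widehat{CF}(S^3)$. Hedden \cite{He} showed that for large $q$ the $(2,2q+1)$--cable of $J$ has genus $g=2e+q$, and that
$$d_j=\dim H_*(\mathcal F_{\lfloor j/2\rfloor-e})\qquad(0\le j\le g).$$
Take $J=5_2$, with the chirality for which $\tau(J)=1$. Then $e=1$, and the top and bottom groups of $J$ have dimension $2$. So $\dim H_*(\mathcal F_{-1})=2$. As $\tau(J)=1$, the group $\widehat{HF}(S^3)$ injects into the top group, and the exact sequence of the pair gives $\dim H_*(\mathcal F_0)=1$. For $i\ge1$ we have $H_*(\mathcal F_i)=\widehat{HF}(S^3)=\F$. The cable is not fibred, since $d_0=2$.

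(2) Let $L$ be the torus link $T(3\ell,4\ell)$. It is the link of a plane curve singularity with $\ell$ branches, each of multiplicity $3$, and it is fibred. Measure multi-gradings $\mathbf v\in\mathbb Z^\ell$ downwards from the top. Gorsky and N\'emethi \cite{GN} showed that $HFL^-(L,\mathbf v)$ is $\F$ for $\mathbf v=0$, and vanishes unless $\mathbf v$ lies in the semigroup of the singularity. Every nonzero element of this semigroup has coordinate sum at least $3\ell>\ell+1$. The hat complex is the iterated mapping cone of $U_1,\dots,U_\ell$ on the minus complex, so
$$\dim\widehat{HFL}(L,\mathbf v)\le\sum_{\mathbf e\in\{0,1\}^\ell}\dim HFL^-(L,\mathbf v-\mathbf e).$$
Hence $d_j\le\binom\ell j$ for $j\le\ell+1$. Theorem~\ref{Ineq} gives equality.

(3) Take the oriented boundary of an unknotted annulus with two full twists. This link is alternating, with Alexander polynomial $\pm2(t^{1/2}-t^{-1/2})$. By \cite{OSalt}, the dimensions of its knot Floer groups are the absolute values of the coefficients of $2(t^{1/2}-t^{-1/2})^2$.
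\end{proof}

\end{document}
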